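# Cohen–Macaulay binomial edge ideals: a proof of the accessibility conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bolognini, Macchia and Strazzanti that the binomial edge ideal of a graph is Cohen–Macaulay if and only if the graph is accessible. Hence, for binomial edge ideals, Cohen–Macaulayness is independent of the field. It is equivalent to Serre's condition $(S_2)$, to strong unmixedness, and to vertex decomposability of the generic initial complex. In contrast, we show that the depth of a binomial edge ideal can depend on the characteristic, by an arbitrarily large amount.

## 1. Introduction

Let $G$ be a finite simple graph on $\{1,\dots,n\}$ and let $\Bbbk$ be a field. The *binomial edge ideal* of $G$, introduced in [10, 13], is
$$J_G=(x_iy_j-x_jy_i : ij\in E(G))\subseteq R=\Bbbk[x_1,\dots,x_n,y_1,\dots,y_n].$$
A central problem about these ideals, going back to [9], is to characterize the graphs for which $R/J_G$ is Cohen–Macaulay.

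We identify vertex sets with the subgraphs they induce. Connected sets are nonempty. A vertex *sees* a set $X$ if it has a neighbour in $X$. We write $N(X)$ for the set of vertices outside $X$ that see $X$, and $N[X]=X\cup N(X)$. Let $c_G(S)$ be the number of components of $G-S$.

A set $S\subseteq V(G)$ is a *cut set* if each of its vertices sees at least two components of $G-S$. The cut sets index the minimal primes of $J_G$ [10]. The ideal $J_G$ is unmixed if and only if $c_G(S)=|S|+c_G(\emptyset)$ for every cut set $S$ [15, Lemma 2.5]. In that case we call $G$ *unmixed*.

Let $G_v$ be the graph obtained from $G$ by making $N(v)$ a clique. Bolognini, Macchia and Strazzanti [3] introduced two notions.

* $G$ is *accessible* if it is unmixed and every nonempty cut set $S$ contains a vertex $s$ such that $S\setminus\{s\}$ is a cut set.
* $G$ is *strongly unmixed* if all its components are complete, or if it is unmixed and has a cut vertex $v$ such that $G-v$, $G_v$ and $G_v-v$ are strongly unmixed.

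They conjectured that $R/J_G$ is Cohen–Macaulay if and only if $G$ is accessible [3, Conjecture 1.1].

### Previous results

Àlvarez Montaner [1] gave a criterion for Cohen–Macaulayness in terms of the cohomology of a poset with coefficients in $\Bbbk$. On the combinatorial side, the following was known:
$$\text{strongly unmixed}\ \Longrightarrow\ \text{Cohen–Macaulay}\ \Longrightarrow\ (S_2)\ \Longleftrightarrow\ \text{accessible}.\tag{1}$$
The first implication is [3, Theorem 5.11]. Lerda, Mascia, Rinaldo and Romeo [11, Theorem 2] proved that $(S_2)$ implies accessibility, strengthening [3, Theorem 3.5]. Bolognini, Macchia, Rinaldo and Strazzanti [5] proved that accessibility implies $(S_2)$.

The conjecture was known for bipartite graphs [2], for chordal and traceable graphs [3], and for further special families [11, 16]. In [4] it was established, partly by computer, for graphs with at most 15 vertices. That paper also covers blocks with whiskers in which the block has at most 11 vertices, or at most two vertices without a whisker.

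### New results

Let $I_G\subseteq R$ be generated by the monomials $x_ix_jy_{a_1}\cdots y_{a_t}$, where $i,a_1,\dots,a_t,j$ is a path in $G$ and $t\ge 0$. This is the multigraded generic initial ideal of $J_G$ [6]. Let $\Delta_G$ be its Stanley–Reisner complex.

**Theorem A.** *For every graph $G$ and every field $\Bbbk$, the following are equivalent.*

1. *$R/J_G$ is Cohen–Macaulay.*
2. *$R/J_G$ satisfies $(S_2)$.*
3. *$G$ is accessible.*
4. *$G$ is strongly unmixed.*
5. *$\Delta_G$ is pure and vertex decomposable.*
6. *$G$ is unmixed, and there is no nonempty $S\subseteq V(G)$ such that three distinct components $C$ of $G-S$ satisfy $N(C)=S$.*

*In particular, the Cohen–Macaulayness of $R/J_G$ does not depend on $\Bbbk$.*

This proves the conjecture. It also gives the shellability of $\Delta_G$ for accessible $G$, which was proposed in [5] as a route to the conjecture. The heart of the proof is a positive answer to [3, Question 5.17].

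**Theorem B.** *Every connected, non-complete, accessible graph $G$ has a cut vertex $v$ such that $G-v$ is unmixed.*

Whether the depth of $R/J_G$ is independent of the field was left open in [3, Section 7]. It is not.

**Theorem C.** *For every prime $\ell$ and every integer $m\ge3$, there is a connected graph $G$ such that $\operatorname{depth}R/J_G=7$ if $\operatorname{char}\Bbbk=\ell$, and $\operatorname{depth}R/J_G\ge m+4$ otherwise.*

Sections 2–4 prove Theorem B by an elementary argument inside one block of $G$. Unmixedness allows cut sets to be uncrossed, and accessibility gives each minimal separator a distinguished vertex. If all cut vertices in the block were obstructed, these two facts would produce an infinite descending chain of vertex sets. Theorems A and C are proved in Sections 5 and 6.

## 2. Separators in a block

We start from an observation of [4, Lemma 3.1]. If $G$ is connected and unmixed, then for all $S\subseteq V(G)$,
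$$c_G(S)\le |S|+1,\quad\text{with equality if and only if $S$ is a cut set.}\tag{2}$$
Indeed, if $x\in S$ sees at most one component of $G-S$, then removing $x$ from $S$ strictly increases $c_G(S)-|S|$. Repeating this leads to a cut set, where the value is $1$.

In Sections 2–4, $G$ is connected, non-complete and accessible. A minimal set separating two nonadjacent vertices is a nonempty cut set. By accessibility, $G$ therefore has a cut vertex. By unmixedness, deleting a cut vertex leaves exactly two components, so each cut vertex lies in exactly two blocks.

Fix a block $B$ of $G$, with vertex set $V$. It is either an edge or 2-connected. Write
$$V=A\sqcup F,$$
where $A\neq\emptyset$ is the set of cut vertices of $G$ that lie in $B$. **In Sections 2 and 3, all neighbourhoods are taken in $B$.** For $S\subseteq V$, let $c(S)$ be the number of components of $B-S$, and put $w(S)=|S\cap F|$.

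For each $a\in A$, exactly one component of $G-a$ is disjoint from $B$. These components partition $V(G)\setminus V$. Hence $c_G(S)=c(S)+|S\cap A|$ for $S\subseteq V$. Moreover, $S\subseteq V$ is a cut set of $G$ if and only if

> every vertex of $S\cap F$ sees at least two components of $B-S$, and every vertex of $S\cap A$ sees at least one.

We call such a set $S\subseteq V$ *tight*. From (2) and accessibility we obtain the following.

**Lemma 2.1.**

(a) *For $S\subseteq V$ we have $c(S)\le w(S)+1$, with equality if and only if $S$ is tight.*

(b) *Every nonempty tight set $S$ contains a vertex $s$ such that $S\setminus\{s\}$ is tight.*

Let $\kappa(W)$ denote the number of components of $W\subseteq V$.

**Lemma 2.2.** *Let $T$ be tight, let $M$ be a component of $B-T$, and let $W\subseteq M$.*

(a) *$\kappa(W)\le w(M\setminus W)+1$.*

(b) *If $W\ne\emptyset$ and $M\cap F\subseteq W$, then $W$ is connected, $T\cup(M\setminus W)$ is tight, and every vertex of $M\setminus W$ sees $W$.*

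(c) *An independent subset of $M$ has at most $|M\cap F|+1$ elements. In particular, $M$ is a clique if $M\cap F=\emptyset$.*

*Proof.* Put $T'=T\cup(M\setminus W)$. Then $c(T')=w(T)+\kappa(W)$ and $w(T')=w(T)+w(M\setminus W)$. Lemma 2.1(a) gives (a), with equality exactly when $T'$ is tight. Under the hypotheses of (b), equality is forced and $\kappa(W)=1$. Each vertex of $M\setminus W$ then sees a component of $B-T'$, which can only be $W$. Part (c) follows from (a). ∎

**Lemma 2.3 (uncrossing).** *Let $X,Y$ be tight. Let $K$ be a component of $B-X$ and $L$ a component of $B-Y$. Suppose that*
$$K\cap L\ne\emptyset,\qquad Y\subseteq X\cup K,\qquad X\subseteq Y\cup L.$$

(a) *$X\cup Y$ is tight, and $K\cap L$ is a component of $B-(X\cup Y)$.*

(b) *Every vertex of $X\cap Y\cap F$ has a neighbour outside $X\cup K\cup Y\cup L$.*

*Proof.* Let $\mathcal X$ be the set of components of $B-X$ other than $K$, and $\mathcal Y$ the set of components of $B-Y$ other than $L$. Then $|\mathcal X|=w(X)$ and $|\mathcal Y|=w(Y)$.

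By the hypotheses, each member of $\mathcal X\cup\mathcal Y$ is a component of $B-(X\cup Y)$. The remaining vertices of that graph form $K\cap L$. Thus
$$|\mathcal X\cup\mathcal Y|+\kappa(K\cap L)=c(X\cup Y)\le w(X\cup Y)+1.$$
Each member of $\mathcal X\cap\mathcal Y$ is a component of $B-(X\cap Y)$, and a further component contains the connected set $K\cup L$. Thus
$$|\mathcal X\cap\mathcal Y|+1\le c(X\cap Y)\le w(X\cap Y)+1.$$
Adding the two lines gives $\kappa(K\cap L)\le1$. Since $K\cap L\neq\emptyset$, equality holds throughout. This proves (a).

It also shows that $X\cap Y$ is tight, and that only one component of $B-(X\cap Y)$ is not in $\mathcal X\cap\mathcal Y$. So each vertex of $X\cap Y\cap F$ sees a member of $\mathcal X\cap\mathcal Y$. This proves (b). ∎

A *split* is a triple $(M,S,P)$ in which $M$ and $P$ are distinct components of $B-S$ with $N(M)=N(P)=S$. The set $S$ is then nonempty and tight.

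**Lemma 2.4.** *In a split $(M,S,P)$, there is a unique $s\in S\cap F$ that sees no component of $B-S$ other than $M$ and $P$. The set $S\setminus\{s\}$ is tight, and $M\cup\{s\}\cup P$ is a component of $B-(S\setminus\{s\})$.*

*Proof.* Choose $s\in S$ with $S\setminus\{s\}$ tight. Then $c(S)-c(S\setminus\{s\})=w(\{s\})\le1$. Since $s$ sees both $M$ and $P$, it lies in $F$ and sees no other component. A second such vertex would see only one component of $B-(S\setminus\{s\})$, contradicting tightness. ∎

We call $s$ the *pivot* of the split. We will use two constructions.

* Let $M$ be a component of $B-N[v]$, and let $P$ be the component of $B-N(M)$ containing $v$. Since $N(M)\subseteq N(v)$, the triple $(M,N(M),P)$ is a split. We call it *the split of $(v,M)$*.
* For a connected set $Q\subseteq V$, put (compare [3, Proposition 4.11])
$$Z(Q)=V\setminus N[Q],\qquad X(Q)=N(Z(Q)),\qquad K(Q)=N[Q]\setminus X(Q).$$
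Then $X(Q)\subseteq N(Q)$ and $Q\subseteq K(Q)\subseteq N[Q]$. So $K(Q)$ is a component of $B-X(Q)$. The set $X(Q)$ is tight, because each of its vertices sees both $Q$ and $Z(Q)$.

The next two lemmas compare the pivot with the other vertices of the separator.

**Lemma 2.5.** *Let $(M,S,P)$ be a split with pivot $s$, and let $z\in S$. Then $N(s)\cap M\subseteq N(z)$ or $N(s)\cap P\subseteq N(z)$.*

*Proof.* We may assume $z\ne s$. Put
$$X=X(P\cup\{z\}),\quad K=K(P\cup\{z\}),\quad Y=X(M\cup\{z\}),\quad L=K(M\cup\{z\}).$$
Then $z\in K\cap L$, both $X$ and $Y$ lie in $S\cup N(z)$, and
$$X\cup K=P\cup S\cup N(z),\qquad Y\cup L=M\cup S\cup N(z).$$
So Lemma 2.3 applies. If $s$ had neighbours in both $M\setminus N(z)$ and $P\setminus N(z)$, it would lie in $X\cap Y\cap F$. By Lemma 2.3(b) it would have a neighbour outside $M\cup S\cup P$. This is impossible for the pivot. ∎

**Lemma 2.6.** *Let $(M,S,P)$ be a split with pivot $s$, and let $T\supseteq S$ be tight. If $z\in S$ sees both $M\setminus T$ and $P\setminus T$, then $z$ sees every component of $B-T$ that $s$ sees.*

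*Proof.* For each component $Q$ of $B-S$, Lemma 2.2(a) gives $\kappa(Q\setminus T)\le w(Q\cap T)+1$. The sum of these inequalities is $c(T)\le w(T)+1$, so each is an equality. It follows that $T'=S\cup(T\cap(M\cup P))$ satisfies $c(T')=w(T')+1$, so $T'$ is tight. Replacing $T$ by $T'$ does not change the components inside $M\cup P$, and $s$ sees no others. We may therefore assume $T\subseteq M\cup S\cup P$.

We now merge the components seen by $z$, as in the proof of [3, Lemma 4.14]. Let $Y$ be the set of vertices of $T$ that see some component of $B-T$ not seen by $z$. Let $L$ be the union of $T\setminus Y$ and the components of $B-T$ seen by $z$.

The set $L$ contains $z$. It is connected, since each vertex of $T\setminus Y$ sees a component seen by $z$. The components of $B-Y$ are $L$ and the components of $B-T$ not seen by $z$. Each vertex of $Y$ sees a component of the latter kind. If it lies in $F$, it also sees a second component of $B-T$, and hence a second component of $B-Y$. So $Y$ is tight.

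Put $X=S\setminus\{s\}$ and $K=M\cup\{s\}\cup P$. Then $Y\subseteq T\subseteq X\cup K$ and $X\subseteq T\subseteq Y\cup L$. By hypothesis, $K\cap L$ meets both $M$ and $P$. It is connected by Lemma 2.3, so it contains $s$. Hence $s\notin Y$, as required. ∎

## 3. Every block has an unobstructed cut vertex

Call $v\in A$ *bad* if there is a set $T$ with $N(v)\subseteq T\subseteq V\setminus\{v\}$ such that

* every vertex of $T\cap F$ sees at least two components of $B-T$ other than $\{v\}$, and
* every vertex of $T\cap A$ sees at least one component of $B-T$ other than $\{v\}$.

Such a $T$ is tight, and we call it a *witness* for $v$. A bad vertex $v$ has two immediate properties.

**(B1)** Every neighbour of $v$ has a neighbour outside $N[v]$. In particular, $N(v)$ is tight.

**(B2)** Every vertex of $N(v)\cap F$ has two distinct nonadjacent neighbours outside $N[v]$.

**Theorem 3.1.** *Some vertex of $A$ is not bad.*

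*Proof.* Suppose that every vertex of $A$ is bad. By (B1), $B$ is not complete. In particular, it is 2-connected.

**Step 1.** *There is a vertex $z\in V$ with exactly one neighbour in $F$ and at least one neighbour in $A$.*

Since $B$ is not complete, there are connected sets $Q$ with $Z(Q)\neq\emptyset$. Choose one for which $Z=Z(Q)$ is minimal under inclusion. Put $S=X(Q)$ and $P=K(Q)$.

For $x\in S$, the set $Q\cup\{x\}$ is connected and $Z(Q\cup\{x\})=Z\setminus N(x)\subsetneq Z$. By minimality, $x$ is adjacent to all of $Z$. Thus $(M,S,P)$ is a split for any component $M$ of $Z$. Its pivot $f$ is adjacent to all of $Z$ but sees only the components $M$ and $P$, so $Z=M$. Hence $c(S)=2$, and therefore $S\cap F=\{f\}$. Since $B$ is 2-connected, $S$ also contains a vertex $a\in A$.

Suppose that $Z\cap F$ contains distinct vertices $u_1,u_2$. Both lie in $N(a)$, and they have the same neighbours outside $N[a]$, namely $S\setminus N[a]$. By (B1), $N(a)$ is tight. Applying Lemma 2.1(b) repeatedly, we find a tight set $T\subseteq N(a)$ containing exactly one of $u_1,u_2$, say $u_2$. Every neighbour of $u_2$ outside $T$ lies in $N[a]$ or is adjacent to $u_1$. So $u_2$ sees only the component of $B-T$ containing $a$. This contradicts tightness.

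Hence $|Z\cap F|\le1$. Choose $z\in Z$ with $Z\cap F\subseteq\{z\}$. Then $N(z)\cap F=\{f\}$ and $a\in N(z)$. This proves Step 1.

Fix $z$ and $f$ for the rest of the proof. Call a set *small* if it is contained in $N(z)$. A small set contains no vertex of $F$ except possibly $f$.

**Step 2.** *If $(M,S,P)$ is a split with $z\in S$, then $M$ or $P$ is small.*

Suppose that neither is small, and let $s$ be the pivot. By Lemma 2.5 and symmetry, we may assume that $s$ does not see the nonempty set $W=M\setminus N(z)$. Note that $M\cap F\subseteq W\cup\{f\}$.

If $f\notin M$, then $S\cup(M\setminus W)$ is tight by Lemma 2.2(b). But $s\in F$ sees only the component $P$ of its complement, a contradiction. So $f\in M$. By Lemma 2.2(b), $W\cup\{f\}$ is connected, so $f$ sees $W$.

Put $X=X(P\cup\{z\})$ and $K=K(P\cup\{z\})$. Since $W\subseteq Z(P\cup\{z\})$ and $f\in N(z)$, we have $f\in X$. Hence $K\setminus N(z)$ contains $K\cap F$. It also contains $z$, so it is connected by Lemma 2.2(b). But $z$ is isolated in this set, which also contains the nonempty set $P\setminus N(z)$. This is a contradiction.

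**Step 3.** *Let $v\in N(z)\cap A$. Let $M$ be a component of $B-N[v]$ that is seen by $z$ and is not small. Then the split of $(v,M)$ is $(M,N(v),\{v\})$.*

Let $(M,S,P)$ be this split, so that $z\in S\subseteq N(v)$. By Step 2, $P$ is small.

Suppose that $f\in P$. Then $P\cap F=\{f\}$, and $f$ is adjacent to $v$ by Lemma 2.2(b). By (B2), $f$ has two nonadjacent neighbours outside $N[v]$. They lie in $P$, because $S\subseteq N(v)$. Together with $v$, they form an independent set of size three in $P$. This contradicts Lemma 2.2(c).

So $P\cap F=\emptyset$, and $P$ is a clique. A vertex of $P\setminus\{v\}$ would be a neighbour of $v$ with all its neighbours in $P\cup S\subseteq N[v]$, contrary to (B1). Hence $P=\{v\}$ and $S=N(P)=N(v)$. This proves Step 3.

A *configuration* is a pair $(v,M)$ with the following properties:

* $v\in N(z)\cap A$, and $M$ is a component of $B-N[v]$ seen by $z$;
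* the pivot $s$ of the split of $(v,M)$ has distinct nonadjacent neighbours $u,u'\in M$ with $u\in N(z)\cap A$.

**Step 4.** *For every $v\in N(z)\cap A$ there is a configuration $(v,M)$.*

Let $T$ be a witness for $v$. Since $z\in T$, there is a component $M$ of $B-N[v]$ such that $z$ sees $M\setminus T$. Choose such an $M$ with $N(M)$ maximal under inclusion. Let $(M,S,P)$ be the split of $(v,M)$, with pivot $s$.

Since $s\in T\cap F$, it sees two distinct components $C,D$ of $B-T$ other than $\{v\}$. The vertex $z$ sees $M\setminus T$ and is adjacent to $v\in P\setminus T$. By Lemma 2.6, $z$ also sees $C$ and $D$.

We claim that $C,D\subseteq M$. Otherwise one of them, say $C$, lies in $P$. Let $M_2$ be the component of $B-N[v]$ containing $C$. Then $M_2\subseteq P\setminus\{v\}$, and $s$ sees $M_2$. Every vertex of $S$ sees both $M$ and $\{v\}$. So Lemma 2.6, applied to the tight set $N(v)$, shows that $S\subseteq N(M_2)$. The inclusion is strict, because $M_2$ is a proper subset of the connected set $P$. As $z$ sees $C\subseteq M_2\setminus T$, this contradicts the choice of $M$. The claim follows.

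Name the two components so that $f\notin C$. Choose neighbours $u\in C$ and $u'\in D$ of $s$. They are nonadjacent. Put
$$W=(C\cap F)\cup\{u\},\qquad T'=T\cup(C\setminus W).$$
By Lemma 2.2(b), $T'$ is tight and $W$ is a component of $B-T'$. The pivot $s$ sees $W$. The vertex $z$ sees $D\subseteq M\setminus T'$ and is adjacent to $v\in P\setminus T'$. By Lemma 2.6, $z$ sees $W$. Since $z$ has no neighbour in $C\cap F$, we get $u\in N(z)\cap A$. This proves Step 4.

**Step 5.** *Let $(v,M)$ be a configuration, with $s,u,u'$ as in the definition. If $(u,M')$ is a configuration and $M'$ is not small, then $M'\subsetneq M$.*

Let $(M,S,P)$ be the split of $(v,M)$. By Step 3, the split of $(u,M')$ is $(M',N(u),\{u\})$. Its pivot $s'$ therefore satisfies
$$N(s')\subseteq M'\cup N[u].\tag{3}$$

Suppose that $v\in M'$. Put
$$X=S\setminus\{s\},\quad K=M\cup\{s\}\cup P,\quad Y=N(u)\setminus\{s'\},\quad L=M'\cup\{s',u\}.$$
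We have $u,v\in K\cap L$, and
$$Y\subseteq N(u)\subseteq M\cup S\subseteq X\cup K,\qquad X\subseteq N(v)\subseteq M'\cup N(u)\subseteq Y\cup L.$$
By Lemmas 2.4 and 2.3, $X\cup Y$ is tight and $K\cap L$ is a component of its complement. This component contains $u\in M$ and $v\in P$, so it contains $s$. Since $s\in N(u)$ and $L\cap N(u)=\{s'\}$, we get $s=s'$. Now (3) gives $u'\in M'$, so $u'\in K\cap L$.

In $(K\cap L)\setminus\{s\}$, the vertex $u$ is isolated, and $u'\in M$ and $v\in P$ lie in different components. So this set has at least three components. Lemma 2.2(a) allows at most two. This contradiction shows that $v\notin M'$.

Since $u\in M$, we also have $v\notin N[u]$. By (3), the connected set $M'\cup\{s'\}$ has its closed neighbourhood inside $M'\cup N[u]$. It is therefore disjoint from $N[v]$. It contains the neighbour $s'$ of $u\in M$, so it lies in $M$. Finally, $u\in M\setminus M'$. This proves Step 5.

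**Step 6.** *Conclusion.*

In any configuration $(v,M)$, the set $M$ is not a clique. So it meets $F$, by Lemma 2.2(c).

Suppose that $M$ is small for some configuration $(v,M)$, and let $u$ be as in the definition. Then $M\cap F=\{f\}$, and $u$ is adjacent to $f$ by Lemma 2.2(b). By Step 4 there is a configuration $(u,M')$. The set $M'$ meets $F$ and does not contain $f$, so it is not small. But Step 5 gives $M'\subseteq M\subseteq N(z)$, a contradiction.

Thus no configuration has $M$ small. Configurations exist by Steps 1 and 4. Choose one with $|M|$ minimum. Steps 4 and 5 give a configuration $(u,M')$ with $M'\subsetneq M$. This is the final contradiction. ∎

## 4. Proof of Theorem B

The passage from blocks to the whole graph follows [3, Proposition 6.1] and [4, Theorem 3.3]. We give a direct argument.

**Lemma 4.1.** *Every block $B$ of $G$ contains a cut vertex $v$ of $G$ with the following property. If $H$ is the component of $G-v$ containing $B-v$, then no cut set of $H$ contains $N_G(v)\cap H$.*

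*Proof.* Keep the notation $V=A\sqcup F$. For $v\in A$, let $H$ be as in the statement and let $H'$ be the other component of $G-v$. Then $N_G(v)\cap H=N_B(v)$ and $N_G(v)\cap H'=N_G(v)\setminus V$.

*Case 1: some $v\in A$ has two nonadjacent neighbours $p,q\in H'$.*

Let $T'\subseteq H'\setminus\{p,q\}$ be a minimal set separating $p$ from $q$ in $H'$. Every vertex of $T'\cup\{v\}$ sees the components of $H'-T'$ containing $p$ and $q$. So $T'\cup\{v\}$ is a cut set of $G$. By unmixedness, $H'-T'$ has $|T'|+1$ components.

Suppose that a cut set $T$ of $H$ contains $N_B(v)$. Then $T$ is a cut set of $G$, and $H'\cup\{v\}$ is a component of $G-T$. So $H-T$ has $|T|$ components. Now $T\cup T'\cup\{v\}$ is a cut set of $G$ whose removal leaves only $|T|+|T'|+1$ components. This contradicts unmixedness.

*Case 2: $N_G(a)\setminus V$ is a clique for every $a\in A$.*

By Theorem 3.1, choose $v\in A$ that is not bad. Suppose that a cut set $T$ of $H$ contains $N_B(v)$, and put $T_0=T\cap V$.

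A vertex of $T_0\cap F$ has all its neighbours in $B$, so it sees at least two components of $B-T_0$ other than $\{v\}$. A vertex of $T_0\cap A$ sees at most one component of $H-T$ through its neighbours outside $B$. So it has a neighbour in $V\setminus(T_0\cup\{v\})$. Thus $T_0$ is a witness for $v$, a contradiction. ∎

*Proof of Theorem B.* Suppose that $G$ has $b$ blocks and $k$ cut vertices. The block–cut vertex tree has $b+k$ nodes and $2k$ edges, so $b=k+1$. Choose a cut vertex in each block by Lemma 4.1. Some cut vertex $v$ is then chosen by both blocks containing it.

Let $H$ be either component of $G-v$, and let $T$ be a cut set of $H$. Then $v$ has a neighbour in $H-T$, as well as one in the other component of $G-v$. So $T\cup\{v\}$ is a cut set of $G$. By unmixedness, $H-T$ has $|T|+1$ components. Thus both components of $G-v$ are unmixed, and so is $G-v$. ∎

## 5. Proof of Theorem A

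We use two published results.

**(F1)** If $G$ is accessible and $v$ is a cut vertex with $G-v$ unmixed, then $G-v$, $G_v$ and $G_v-v$ are accessible [3, Corollary 5.16]. The cut sets of $G_v$ are the cut sets of $G$ that avoid $v$ [3, Lemma 4.5].

**(F2)** The rings $R/J_G$ and $R/I_G$ have the same dimension and the same depth. Indeed, we may extend $\Bbbk$ to an infinite field. Then $I_G$ is an initial ideal of $J_G$ after a linear change of coordinates, by Conca, De Negri and Gorla [6]. Passing to a squarefree initial ideal preserves depth, by Conca and Varbaro [7].

A graph is unmixed, or accessible, if and only if each of its components is.

**Conditions 1–4 are equivalent.** By (1), it suffices to show that an accessible graph $G$ is strongly unmixed. As in [3, Proposition 5.13], we use induction on the number of vertices and then on the number of cut vertices.

If all components of $G$ are complete, there is nothing to prove. Otherwise, Theorem B applied to a non-complete component gives a cut vertex $v$ with $G-v$ unmixed. By (F1), the graphs $G-v$, $G_v-v$ and $G_v$ are accessible. The first two have fewer vertices than $G$, and the third has fewer cut vertices. All three are strongly unmixed by induction, and hence so is $G$.

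**4 implies 5, and 5 implies 1.** A pure complex is *vertex decomposable* if it is a simplex, or if it has a vertex whose link and deletion are pure and vertex decomposable. This property passes to links and joins. It implies shellability [14], and hence Cohen–Macaulayness. So 5 implies 1 by (F2).

Let $G$ be strongly unmixed, with $n$ vertices and $r$ components. We show, by induction along the recursive definition, that $\Delta_G$ is vertex decomposable with all facets of size $n+r$.

If the components of $G$ are complete, then $\Delta_G$ is the join of the simplex on $y_1,\dots,y_n$ with $r$ zero-dimensional complexes, and the claim holds. Otherwise, let $v$ be the cut vertex given by the definition. The faces of $\Delta_G$ are of three kinds.

* The faces containing neither $x_v$ nor $y_v$ are the faces of $\Delta_{G-v}$.
* The faces containing $y_v$ but not $x_v$ are the sets $\{y_v\}\cup\sigma$ with $\sigma\in\Delta_{G_v-v}$. This is because passing through $v$ in $G$ corresponds to using an edge between two neighbours of $v$ in $G_v-v$.
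* The faces containing $x_v$ are the faces of $\Delta_{G_v}$ containing $x_v$. Indeed, if a path in $G_v$ uses a new edge, then from an endpoint other than $v$ one can reach $v$ in $G$ using only interior vertices of that path.

By induction, $\Delta_{G-v}$, $\Delta_{G_v-v}$ and $\Delta_{G_v}$ are vertex decomposable, with facets of sizes $n+r$, $n+r-1$ and $n+r$. So $\Delta_G$ and its deletion of $x_v$ are both pure, with facets of size $n+r$. The first two items show that this deletion is vertex decomposable, using the vertex $y_v$. By the third item, the link of $x_v$ is a link in $\Delta_{G_v}$, so it is vertex decomposable. Hence so is $\Delta_G$.

**3 is equivalent to 6.** We may assume that $G$ is connected and unmixed.

Suppose that three components of $G-S$ have neighbourhood $S\neq\emptyset$. Then $S$ is a cut set, and $c_G(S\setminus\{s\})\le c_G(S)-2$ for every $s\in S$. So no $S\setminus\{s\}$ is a cut set, and $G$ is not accessible.

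Conversely, assume 6. For a cut set $T$ and $x\in T$, let $e(x)$ be the set of components of $G-T$ seen by $x$. Put
$$T^x=\{y\in T: e(y)\not\subseteq e(x)\}.$$
As in the proof of Lemma 2.6, $T^x$ is a cut set. The components of $G-T^x$ are the components of $G-T$ outside $e(x)$, together with one component $L^x$ containing all members of $e(x)$.

Call distinct $x,x'\in T$ *twins* if $e(x)=e(x')$. We claim that no cut set has twins. Otherwise, take a smallest cut set $T$ with twins $x,x'$, and put $E=e(x)$.

Suppose that some $y\in T$ sees some but not all members of $E$. Then $x$ and $x'$ lie in the smaller cut set $T^y$. There both see exactly $L^y$ and the members of $E\setminus e(y)$, which contradicts minimality. So all members of $E$ have the same neighbourhood, and condition 6 gives $|E|=2$. By (2), $T\setminus\{x\}$ is then a cut set. But $x'$ sees only one component of its complement. This contradiction proves the claim.

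Now let $T$ be any nonempty cut set, and choose $x\in T$ with $e(x)$ minimal under inclusion. Since there are no twins, $T\setminus\{x\}=T^x$ is a cut set. Thus $G$ is accessible. ∎

## 6. Proof of Theorem C

We first express the depth of certain binomial edge ideals through monomial edge ideals.

Let $H$ be a bipartite graph on $U=U_1\sqcup U_2$ with at least one edge. Let $I(H)=(y_ay_b:ab\in E(H))$, and let $d$ be the depth of $\Bbbk[y_a:a\in U]/I(H)$. Form $G$ from $H$ by adding two vertices $p,q$ and making $U_1\cup\{p\}$ and $U_2\cup\{q\}$ cliques. Then $G$ is connected and has $n=|U|+2$ vertices.

We use Hochster's formula in the form
$$\operatorname{depth}\Bbbk[\Gamma]=\min\{|\sigma|+i+1:\ \sigma\in\Gamma,\ \widetilde H_i(\operatorname{lk}_\Gamma\sigma;\Bbbk)\ne0\}.\tag{4}$$

**Lemma 6.1.** $\min\{\operatorname{depth}R/J_G,\ n+1\}=\min\{d+4,\ n+1\}$.

*Proof.* Let $I_0=(x_ix_j:i\ne j)\supseteq I_G$. The ring $R/I_0$ is Cohen–Macaulay of dimension $n+1$.

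Any three vertices of $G$ include an adjacent pair. So a monomial in $I_0\setminus I_G$ involves exactly two $x$-variables, indexed by a nonadjacent pair. Hence, up to degree shifts,
$$I_0/I_G\cong\bigoplus_{i<j,\ ij\notin E(G)}R/(I_G:x_ix_j).$$

Let $i\in U_1\cup\{p\}$ and $j\in U_2\cup\{q\}$ be nonadjacent. Every path from $i$ to $j$ uses an edge $ab$ of $H$, with $a\in U_1$ and $b\in U_2$. Conversely, every such edge gives the path $i,a,b,j$, with repetitions omitted. Therefore
$$I_G:x_ix_j=(x_k:k\ne i,j)+(I(H)R:y_iy_j).$$

For $\{i,j\}=\{p,q\}$, the summand is a polynomial ring in $x_p,x_q,y_p,y_q$ over $\Bbbk[y_a:a\in U]/I(H)$. It has depth $d+4$. For other pairs, the colon replaces the complex of $I(H)$ by the star of a face. By (4), this does not decrease depth. So $\operatorname{depth}I_0/I_G=d+4$.

The exact sequence
$$0\to I_0/I_G\to R/I_G\to R/I_0\to0$$
gives $H^t_{\mathfrak m}(I_0/I_G)\cong H^t_{\mathfrak m}(R/I_G)$ for $t\le n$, where $\mathfrak m$ is the graded maximal ideal. Now apply (F2). ∎

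To choose $H$, we use the known realization of suspensions as independence complexes of bipartite graphs (see [12, 8]), with every vertex repeated $m$ times.

Let $\Sigma$ triangulate the space obtained by attaching a disc to a circle by a map of degree $\ell$. This complex is connected. If $\operatorname{char}\Bbbk=\ell$, then $\widetilde H_1(\Sigma;\Bbbk)\ne0$. Otherwise $\Sigma$ is $\Bbbk$-acyclic. Put
$$U_1=\{\text{vertices of }\Sigma\}\times\{1,\dots,m\},\qquad U_2=\{\text{facets of }\Sigma\}\times\{1,\dots,m\}.$$
Join $(a,i)$ to $(\tau,j)$ in $H$ when $a\notin\tau$. Let $\Gamma$ be the independence complex of $H$, so that $d=\operatorname{depth}\Bbbk[\Gamma]$.

A nonempty face $\sigma$ with $|\sigma|<m$ omits a copy of one of its vertices. That copy is a cone point of $\operatorname{lk}_\Gamma\sigma$. So nonempty faces contribute only values at least $m$ to (4).

For the empty face, write $\Gamma=\Gamma_1\cup\Gamma_2$. Here $\Gamma_1$ is the simplex on $U_1$, and $\Gamma_2$ is the union of the closed stars of the vertices of $U_2$. Any nonempty family of these stars intersects in a cone, so $\Gamma_2$ is contractible by the nerve theorem.

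The complex $\Gamma_1\cap\Gamma_2$ is covered by the simplices $\tau\times\{1,\dots,m\}$. This cover has the same nerve as the cover of $\Sigma$ by its facets. So $\Gamma_1\cap\Gamma_2\simeq\Sigma$, and the Mayer–Vietoris sequence gives
$$\widetilde H_i(\Gamma;\Bbbk)\cong\widetilde H_{i-1}(\Sigma;\Bbbk).$$

By (4), $d=3$ in characteristic $\ell$, and $d\ge m$ in every other characteristic. Since $n\ge2m+2$ and $m\geq 3$, Lemma 6.1 gives $\operatorname{depth}R/J_G=7$ in the first case and $\operatorname{depth}R/J_G\ge m+4$ in the second. ∎
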